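\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EHI}{\mathrm{EHI}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{A short proof of the boundary Harnack principle\\ on uniform domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of A.~Chen's theorem that the elliptic Harnack inequality implies the scale-invariant boundary Harnack principle on uniform domains in a complete doubling metric space. The proof uses Harnack chains and the maximum principle. It needs no Green function, no harmonic measure, and no estimate of capacity or volume.
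\end{abstract}

\section{Introduction}\label{s-intro}

The \emph{boundary Harnack principle} (BHP) says that two positive harmonic functions which vanish on the same piece of the boundary of a domain decay there at the same rate.

For Lipschitz domains it is due to Ancona \cite{Anc78}, Dahlberg \cite{Dah77} and Wu \cite{Wu78}, and for Euclidean uniform domains to Aikawa \cite{Aik01}. Aikawa's method was carried over to Dirichlet spaces by Gyrya and Saloff-Coste \cite{GSC11}, Lierl \cite{Lie15}, and Barlow and Murugan \cite{BM19}. A.~Chen \cite{Che24} then proved BHP on uniform domains assuming only metric doubling and the elliptic Harnack inequality ($\EHI$). His proof starts from the Green function theory of Barlow, Chen and Murugan \cite{BCM22}. It estimates harmonic measure through capacitary width and the box argument of Bass and Burdzy \cite{BB91}, deduces BHP for Green functions, and ends with a representation formula.

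A second method, found in the work of Safonov \cite{Saf10} and of De Silva and Savin \cite{DS20}, avoids Green functions by applying a growth lemma to differences $u-\lambda v$. Hara \cite{Har26a} has recently extended it to uniform domains in metric spaces. He takes as axioms a critical-density and an upper-contraction property with respect to a doubling measure, and uses estimates for the measure of boundary layers. For weighted $p$-Laplace equations, he has also given a proof by De Giorgi iteration, based on a Sobolev inequality \cite{Har26b}. None of these inputs is among the hypotheses of Chen's theorem, where even the reference measure need not be doubling. The ways we know to obtain such inputs from $\EHI$ pass through Green function estimates, as in \cite{Bar05, BCM22}.

We prove Chen's theorem \cite[Theorem 1.1]{Che24} directly from its hypotheses. The terms are defined in Sections \ref{s-mmd} and \ref{s-ud}.

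\begin{theorem}[BHP]\label{t-bhp}
Let $(\X,d)$ be a complete metric doubling space, $m$ a Radon measure on $\X$ with full support, and $(\E,\F)$ a strongly local regular symmetric Dirichlet form on $L^2(\X,m)$ satisfying $\EHI$. Let $U\subsetneq\X$ be an $A$-uniform domain, and put $A_0=10A$ and $C_0=20A$. There is $C>1$, depending only on $A$, the doubling constant and the constants in $\EHI$, with the following property.

Let $\xi\in\partial U$ and $0<r<C_0^{-1}\diam(U)$. Let $u,v$ be non-negative and harmonic in $B_U(\xi,A_0r)$, with Dirichlet boundary condition along $\partial U\cap B(\xi,2A_0r)$. Then their continuous versions satisfy
\begin{equation}\label{e-bhp}
u(x)v(y)\le C\,u(y)v(x)\quad\text{for all }x,y\in B_U(\xi,r).
\end{equation}
Unless $v$ vanishes identically on $B_U(\xi,r)$, it is positive there, and so
\[
\esssup_{B_U(\xi,r)}\frac uv\le C\essinf_{B_U(\xi,r)}\frac uv.
\]
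\end{theorem}

Our proof follows the second method, with two simplifications that we have not seen elsewhere.

The first is a direct derivation of the growth lemma from $\EHI$ (Lemma \ref{l-growth}). Suppose that a harmonic function vanishes on $\partial U$, is small on the part $V$ of a ball that lies away from $\partial U$, and is close to its supremum at the centre $x$. By the maximum principle it is also close to its supremum at a second point $q$. Harnack chains then force the diffusion started at a suitable point of $V$ to leave $V$ near $x$ with probability more than $1/2$, and also near $q$ with probability more than $1/2$. This is impossible. The actual argument is analytic and compares two solutions of the Dirichlet problem.

The second is that no separate Carleson estimate is needed. One induction over $k\in\mathbb Z$ proves the theorem. Its negative half does the work of the classical iteration for the Carleson estimate \cite{CFMS81}, and its positive half does the work of the box argument \cite{BB91} or of the iteration in \cite{DS20}.

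Section \ref{s-mmd} contains the definitions and three routine lemmas on harmonic functions. Section \ref{s-ud} gives the Harnack chain estimate, and Section \ref{s-proof} proves Theorem \ref{t-bhp}. The only results used without proof are the textbook facts in Section \ref{s-mmd}.

\begin{notation}
We write $B(x,r)$ for the open ball, $a\wedge b=\min(a,b)$, $a\vee b=\max(a,b)$ and $a^+=a\vee0$. For an open set $U\subsetneq\X$ and $t>0$, we put
\[
B_U(x,r)=U\cap B(x,r),\qquad \delta_U(x)=\dist(x,\X\setminus U),\qquad U_t=\{x\in U:\delta_U(x)>t\}.
\]
An open set $D$ is called \emph{admissible} if it is bounded and $\overline D\ne\X$.
\end{notation}

\section{Metric measure Dirichlet space and maximum principle}\label{s-mmd}

Let $(\X,d,m,\E,\F)$ be as in Theorem \ref{t-bhp}. \emph{Metric doubling} means that every ball is covered by a fixed number of balls of half the radius; this number is the doubling constant. Since $\X$ is complete, bounded closed sets are compact and have finite measure.

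The space $\F$ is a Hilbert space under $\E_1=\E+\langle\cdot,\cdot\rangle_{L^2}$. We represent its elements by quasi-continuous versions, and ``q.e.'' means outside a set of zero capacity. For $D$ open, put
\[
\F^0(D)=\{f\in\F: f=0\text{ q.e. on }\X\setminus D\}.
\]
We use the following standard facts.
\begin{enumerate}[label=(F\arabic*),itemsep=1pt]
\item\label{f1} If $f\in\F$ and $T:\mathbb R\to\mathbb R$ is $1$-Lipschitz with $T(0)=0$, then $T\circ f\in\F$ and its energy is at most $\E(f,f)$. Products of bounded elements of $\F$ belong to $\F$. If $0\le f\in\F$, then the energy of $(f-n)^+$ tends to $0$ as $n\to\infty$ \cite[Section 1.4]{FOT11}.
\item\label{f2} $\F^0(D)$ is the $\E_1$-closure of $\F\cap C_c(D)$ \cite[Theorem 3.3.9]{CF12}. By regularity, for each compact subset of $D$ some $\chi\in\F\cap C_c(D)$ equals $1$ on it.
\item\label{f3} (Strong locality) If $f,g\in\F$ and $f\cdot(g-c)=0$ a.e. for a constant $c$, then $\E(f,g)=0$ \cite[Theorem 2.4.3]{CF12}.
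\item\label{f4} Quasi-continuous functions that agree a.e. on an open set agree q.e. on it \cite[Lemma 2.1.4]{FOT11}.
\end{enumerate}

\begin{definition}\label{d-harm}
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item A function $h$ is \emph{harmonic} in an open set $D$ if it agrees a.e. with an element of $\F$ on each relatively compact open subset of $D$, and $\E(h,\phi)=0$ for all $\phi\in\F\cap C_c(D)$.
\item A function $u$ satisfies the \emph{Dirichlet boundary condition along} $\partial U\cap B(\xi,R)$ if it agrees a.e. with an element of $\F^0(U)$ on each bounded open set $W\subset U$ with $\dist(W,U\setminus B(\xi,R))>0$.
\end{enumerate}
\end{definition}

By \ref{f3}, the quantity $\E(h,\phi)$ in (i) is well defined and constants are harmonic. By \ref{f2}, if $h\in\F$ is harmonic in $D$, then $\E(h,\phi)=0$ for all $\phi\in\F^0(D)$. The condition in (ii) holds for every $u$ in the space $\F^0_{\mathrm{loc}}(U,B_U(\xi,R))$ used in \cite{Che24}.

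\begin{definition}[Elliptic Harnack inequality]
$\EHI$ holds if there are $C_{\mathrm H}>1$ and $\delta_{\mathrm H}\in(0,1)$ such that, for all $x\in\X$ and $R>0$, every non-negative harmonic function $h$ in $B(x,R)$ satisfies
\[
\esssup_{B(x,\delta_{\mathrm H}R)}h\le C_{\mathrm H}\essinf_{B(x,\delta_{\mathrm H}R)}h.
\]
\end{definition}

\begin{remark}\label{r-ehi}
We record two immediate consequences of $\EHI$.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item Non-negative harmonic functions are locally bounded. If $h$ is bounded and harmonic in $B=B(x,R)$, then $\EHI$ for $\esssup_Bh-h$ and $h-\essinf_Bh$ shows that the oscillation of $h$ drops by the factor $(C_{\mathrm H}-1)/(C_{\mathrm H}+1)$ on $B(x,\delta_{\mathrm H}R)$. Hence locally bounded harmonic functions have continuous versions \cite{Mos61}. We always use these versions, which is consistent with our convention by \ref{f4}.
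\item If $0\le\phi\in\F$ has zero energy and vanishes a.e. outside an admissible set, then $\phi=0$. Indeed, $\phi$ is harmonic in $\X$ by the Cauchy--Schwarz inequality, and its essential infimum over every large ball is $0$.
\end{enumerate}
\end{remark}

\begin{lemma}[Maximum principle]\label{l-mp}
Let $D$ be admissible, $g\in\F$ harmonic in $D$, and $\kappa\ge0$. Let $G\supset\overline D$ be open, and assume that $G=\X$ or that $g$ is bounded. If $g\le\kappa$ q.e. on $G\setminus D$, then $g\le\kappa$ a.e. on $D$.
\end{lemma}

\begin{proof}
Put $\phi=\chi\cdot(g-\kappa)^+$, where $\chi\equiv1$ if $G=\X$, and otherwise $\chi\in\F\cap C_c(G)$ equals $1$ on $\overline D$. Then $\phi\in\F^0(D)$, $\phi=(g-\kappa)^+$ on $D$, and $\phi\cdot(g-\phi-\kappa)=0$ a.e. By \ref{f3}, $\E(\phi,\phi)=\E(g,\phi)=0$. So $\phi=0$ by Remark \ref{r-ehi}(ii).
\end{proof}

\begin{lemma}[Dirichlet problem]\label{l-dp}
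Let $D$ be admissible and let $f\in\F$ satisfy $0\le f\le M$. There is $H_Df\in f+\F^0(D)$ which is harmonic in $D$ and satisfies $0\le H_Df\le M$.
\end{lemma}

\begin{proof}
Minimize $\E(g,g)$ over $g\in f+\F^0(D)$. Replacing $g$ by $g^+\wedge M$ keeps it in this set and does not increase its energy, so there is a minimizing sequence with values in $[0,M]$. It is $\E_1$-bounded because $m(D)<\infty$. A weak limit point is a minimizer with values in $[0,M]$, and a minimizer is harmonic in $D$.
\end{proof}

The next lemma allows us to work with bounded functions only.

\begin{lemma}\label{l-bdd}
Let $U$ be open, let $D\subset U$ be admissible, and let $0\le u\in\F^0(U)$ be harmonic in $D$. Then $u$ is the a.e. limit of bounded non-negative functions $u_n\in\F^0(U)$ that are harmonic in $D$.
\end{lemma}

\begin{proof}
Take $u_n=H_D(u\wedge n)$. By Lemma \ref{l-mp}, $0\le u_n\le u_{n+1}\le u$, so $\phi_n=u-u_n$ decreases a.e. and in $L^2$ to some $\phi\ge0$. Since $\phi_n$ is harmonic in $D$ and belongs to $(u-n)^++\F^0(D)$, its energy is at most that of $(u-n)^+$, which tends to $0$. As $\E$ is closed, $\phi\in\F$ and $\E(\phi,\phi)=0$. Also $\phi=0$ a.e. outside $D$. So $\phi=0$ by Remark \ref{r-ehi}(ii).
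\end{proof}

\section{Uniform domain}\label{s-ud}

\begin{definition}[Uniform domain]
Let $A\ge1$. A non-empty open set $U\subsetneq\X$ is an \emph{$A$-uniform domain} if any $x,y\in U$ are joined by a curve $\gamma\subset U$ with $\diam(\gamma)\le A\,d(x,y)$ and
\[
\delta_U(p)\ge A^{-1}\bigl(d(p,x)\wedge d(p,y)\bigr)\quad\text{for all }p\in\gamma.
\]
We call $\gamma$ a \emph{uniform curve}.
\end{definition}

From now on $U$ is an $A$-uniform domain.

\begin{lemma}\label{l-pick}
If $x,y\in U$ and $0<2\ell\le d(x,y)$, there is $z\in U$ with $d(x,z)=\ell$ and $\delta_U(z)\ge\ell/A$.
\end{lemma}

\begin{proof}
Take $z$ at distance $\ell$ from $x$ on a uniform curve from $x$ to $y$. Then $d(z,y)\ge\ell$.
\end{proof}

The next lemma is the usual logarithmic count of a Harnack chain; compare \cite{Aik01, Che24, Har26a}. We allow the balls around the two endpoints to cross $\partial U$.

\begin{lemma}[Harnack chain]\label{l-chain}
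There is $\beta>0$, depending only on $A$, $C_{\mathrm H}$, $\delta_{\mathrm H}$ and the doubling constant, with the following property. Let $x,y\in U$, $d(x,y)\le R$ and $0<s\le R$. If $h$ is non-negative and harmonic in
\[
\Omega=B(x,s)\cup B(y,s)\cup\bigl(U_{s/(4A)}\cap B(x,2AR)\bigr),
\]
then $h(x)\le(2AR/s)^\beta\,h(y)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a uniform curve from $x$ to $y$. For $p\in\gamma$ put
\[
\rho(p)=s\vee\bigl(d(p,x)\wedge d(p,y)\bigr)\in[s,AR].
\]
Then $B(p,\rho(p)/(4A))\subset\Omega$. Indeed, if $d(p,x)\wedge d(p,y)\le s/2$, this ball lies in $B(x,s)$ or in $B(y,s)$. Otherwise $\delta_U(p)\ge\rho(p)/(2A)$, and the ball lies in $U_{s/(4A)}\cap B(x,2AR)$.

For each integer $j\ge0$, the set $\gamma_j=\{p\in\gamma:2^js\le\rho(p)<2^{j+1}s\}$ lies in two balls of radius $2^{j+1}s$. So it is covered by at most $N$ balls of radius $\delta_{\mathrm H}2^js/(4A)$ centred in $\gamma_j$, where $N$ depends only on $A$, $\delta_{\mathrm H}$ and the doubling constant. On each of these balls, $\sup h\le C_{\mathrm H}\inf h$.

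At most $\log_2(2AR/s)$ of the sets $\gamma_j$ are non-empty, so we have covered $\gamma$ by at most $N\log_2(2AR/s)$ balls. Since $\gamma$ is connected, some sequence of distinct balls from this cover leads from $x$ to $y$, with consecutive balls intersecting. The lemma follows with $\beta=N\log_2C_{\mathrm H}$.
\end{proof}

\section{Proof of main result}\label{s-proof}

Define
\[
K=65A^3,\qquad \theta=1-\tfrac14(14A^2)^{-\beta}\in(0,1).
\]

\subsection{Growth lemma}

\begin{lemma}\label{l-growth}
Let $x\in U$ and $t,M>0$, and suppose that $B(x,Kt)$ is admissible. Let $w\in\F^0(U)$ be bounded, and harmonic in $B_U(x,Kt)$. If
\[
w\le2M\ \text{ on }B_U(x,Kt)\qquad\text{and}\qquad w\le M\ \text{ on }U_t\cap B(x,Kt),
\]
then $w(x)\le2\theta M$.
\end{lemma}

\begin{proof}
We may take $M=1$. Put $s=4At$, and suppose that $w(x)>2\theta$.

\smallskip
\emph{Step 1. A second point.} There is $q\in U$ with
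\[
4As\le d(x,q)<5As\qquad\text{and}\qquad w(q)>2\theta.
\]
Otherwise, since $w=0$ q.e. outside $U$, Lemma \ref{l-mp} with $D=B_U(x,4As)$ and $G=B(x,5As)$ would give $w(x)\le2\theta$.

\smallskip
\emph{Step 2. Two Dirichlet problems.} Put $V=U_t\cap B(x,16A^2s)$ and $f=(w-1)^+\wedge1\in\F$. For $y\in\{x,q\}$ define
\[
D_y=V\cup B(y,s),\qquad h_y=H_{D_y}f.
\]
Then $0\le h_y\le1$, $D_x\cap D_q=V$, and $\overline{D_y}\subset B(x,Kt)$, since $16A^2s=64A^3t$.

The function $w-h_y$ is harmonic in $D_y\cap U$. It is at most $1$ q.e. on the rest of $B(x,Kt)$: outside $U$ we have $w=0$, and on $B_U(x,Kt)\setminus D_y$ we have $h_y=f\ge w-1$. By Lemma \ref{l-mp}, $w-h_y\le1$ on $D_y\cap U$. Evaluating at $y$ gives
\begin{equation}\label{e-small}
1-h_y(y)\le2-w(y)<2(1-\theta)=\tfrac12(14A^2)^{-\beta}.
\end{equation}

\emph{Step 3. Both solutions exceed $1/2$ at a common point.} By Lemma \ref{l-pick} there is $z\in U$ with $d(x,z)=2As$ and $\delta_U(z)\ge2s$. Put $R=7As$. Then $d(z,y)\le R$ for $y\in\{x,q\}$, and $V$ contains both $B(z,s)$ and $U_{s/(4A)}\cap B(z,2AR)$. So Lemma \ref{l-chain} applies to the points $z,y$ and the function $1-h_y$, which is non-negative and harmonic in $D_y$. Together with \eqref{e-small}, it gives
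\[
1-h_y(z)\le(14A^2)^\beta\bigl(1-h_y(y)\bigr)<\tfrac12 .
\]
Hence $h_x(z)+h_q(z)>1$.

\smallskip
\emph{Step 4. Their sum is at most $1$.} Since $f=0$ on $V$, the function $g=h_x+h_q-f$ is harmonic in $V$. Every point outside $V$ lies outside $D_x$ or outside $D_q$. Thus, at q.e. such point, $g$ equals $h_q$ or $h_x$, and so $g\le1$. By Lemma \ref{l-mp}, $h_x+h_q=g\le1$ on $V$. As $z\in V$, this contradicts Step 3.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem \ref{t-bhp}]
Put $W=B_U(\xi,A_0r)$. Since $\diam(U)>2A_0r$, some point of $U$ lies at distance greater than $A_0r$ from $\xi$. So every open subset of $B(\xi,A_0r)$ is admissible. Lemma \ref{l-pick}, applied with $\ell=r$ to a point of $B_U(\xi,r)$ and this distant point, gives $a\in B_U(\xi,2r)$ with $\delta_U(a)\ge r/A$.

By Lemma \ref{l-chain} with $R=4r$, every non-negative harmonic function $h$ in $W$ satisfies
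\begin{equation}\label{e-chain}
h(x)\le(8Ar/s)^\beta h(y)\quad\text{if }x,y\in B_U(\xi,2r)\text{ and }0<s\le\delta_U(x)\wedge\delta_U(y).
\end{equation}
In particular, $h$ is either positive or identically zero on $B_U(\xi,2r)$. It remains to prove \eqref{e-bhp}.

By the boundary condition, $u$ and $v$ agree a.e. on $W$ with elements of $\F^0(U)$. Taking positive parts, we may assume that $u,v\in\F^0(U)$ and $u,v\ge0$. By Lemma \ref{l-bdd} we may also assume that they are bounded, because \eqref{e-bhp} passes to a.e. limits and then holds everywhere by continuity. If $u(a)v(a)=0$, both sides of \eqref{e-bhp} vanish. So we normalize $u(a)=v(a)=1$.

For $k\in\mathbb Z$ define
\[
t_k=\varepsilon r\,\theta^{|k|/(2\beta)},\qquad r_k=r+K\sum_{j\ge k}t_j,
\]
where $\varepsilon=\varepsilon(A,\beta)>0$ is chosen so that $K\sum_{j\in\mathbb Z}t_j=r$. Then $r<r_k<2r$ and $t_k\le r/A\le\delta_U(a)$. With $L=(8A/\varepsilon)^\beta$, inequality \eqref{e-chain} gives
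\begin{equation}\label{e-deep}
u\le L\theta^{-|k|/2}\quad\text{and}\quad v\ge L^{-1}\theta^{|k|/2}\qquad\text{on }U_{t_k}\cap B(\xi,2r).
\end{equation}
Put $\lambda_k=0$ for $k\le0$, and $\lambda_{k+1}=\lambda_k+L^2\theta^{k/2}$ for $k\ge0$. We claim that, for every $k\in\mathbb Z$,
\begin{equation}\label{e-ind}
u\le\lambda_kv+2L\theta^k\quad\text{on }B_U(\xi,r_k).
\end{equation}

Since $u$ is bounded, \eqref{e-ind} holds for all sufficiently negative $k$. Assume that it holds for some $k$, and put $w=u-\lambda_{k+1}v$. Then $w\le2L\theta^k$ on $B_U(\xi,r_k)$. On $U_{t_k}\cap B(\xi,r_k)$, inequality \eqref{e-deep} improves this bound by a factor of two:
\begin{align*}
w&=u\le L\theta^{k/2}\le L\theta^k &&\text{if }k<0,\\
w&=(u-\lambda_kv)-L^2\theta^{k/2}v\le2L\theta^k-L\theta^k=L\theta^k &&\text{if }k\ge0.
\end{align*}
For $x\in B_U(\xi,r_{k+1})$ we have $B(x,Kt_k)\subset B(\xi,r_k)$. So Lemma \ref{l-growth}, with $t=t_k$ and $M=L\theta^k$, gives $w(x)\le2L\theta^{k+1}$. This is \eqref{e-ind} for $k+1$, and the claim is proved.

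Letting $k\to\infty$ in \eqref{e-ind}, we obtain
\[
u\le\Lambda v\quad\text{on }B_U(\xi,r),\qquad\text{where }\Lambda=\frac{L^2}{1-\sqrt\theta}.
\]
By symmetry, $v\le\Lambda u$ there as well. Hence \eqref{e-bhp} holds with $C=\Lambda^2$.
\end{proof}

\end{document}
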